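\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathscr A}
\newcommand{\D}{\mathscr D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\bd}{\mathbf d}
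\newcommand{\bg}{\mathbf g}
\newcommand{\bA}{\mathbf A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\Ob}{\Omega_{\mathbf b}}
\newcommand{\Of}{\Omega_{\mathbf f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Heat kernels under a sharp Young condition]{Heat kernel estimates for degenerate SDEs with distributional drift under a sharp Young condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weak well-posedness, two-sided Gaussian bounds, gradient bounds and continuity estimates for Brownian SDEs with multiplicative noise and distributional drift. The equation may be non-degenerate, kinetic, or a chain of any length. In the first two cases, Menozzi and Pagliarani obtained such results when the drift has regularity $\beta>-1/2$ and the other coefficients have H\"older index $\gamma>-\beta$. We replace both restrictions by one condition on $\A^*1$, where $\A$ is the generator: if $\A^*1$ has regularity $\varrho-2$, it is enough that $\beta+\varrho>0$. This holds automatically in the earlier setting, and it allows every $\beta>-1$ and every $\gamma>0$. The H\"older estimates on the density hold with the endpoint exponents. For general moduli of continuity the condition becomes an integral test of Young type, which also covers drifts of regularity $-1$ with a Dini correction. We show that the test is necessary for the classes of coefficients concerned when the noise has dimension at least two.
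\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and earlier work}
Let $n,d\ge1$, $N=nd$ and $T>0$. We consider on $[0,T]$ the \emph{formal} system
\begin{equation}\label{SDE}
\begin{cases}
\mathrm dX^1_t=\big(F_1(t,X_t)+b(t,X_t)\big)\dd t+\sigma(t,X_t)\dd W_t,\\
\mathrm dX^i_t=F_i(t,X^{i-1}_t,\dots,X^n_t)\dd t,\qquad 2\le i\le n,
\end{cases}
\end{equation}
where each $X^i$ takes values in $\R^d$, $W$ is a Brownian motion and $b(t,\cdot)$ is a distribution. The system is non-degenerate for $n=1$ and of kinetic type for $n=2$. Its natural dilations, distance and homogeneous dimension are
\[
\Lambda_\ell x=(\ell^{2i-1}x_i)_{1\le i\le n},\qquad |x|_\bd=\sum_{i=1}^n|x_i|^{\frac1{2i-1}},\qquad Q=n^2d .
\]
We write $\mathbb B^\beta_{\bd,p,q}$ for the corresponding Besov spaces and $\mathcal C^\beta_\bd=\mathbb B^\beta_{\bd,\infty,\infty}$. With $a=\frac12\sigma\sigma^*$ and $\nabla_i=\nabla_{x_i}$, the generator is
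\[
\A_t=\Tr\big(a(t,\cdot)\nabla_1^2\big)+F(t,\cdot)\cdot\nabla+b(t,\cdot)\cdot\nabla_1 .
\]

For $b=0$, two-sided Gaussian bounds along the flow of $F$ were proved by Delarue and Menozzi \cite{DM}. In the kinetic case they were extended to rough coefficients, together with gradient bounds, in \cite{CMPZ}. For additive noise and a drift of regularity $\beta>-1/2$, well-posedness is proved in \cite{FIR,IPRT}, and heat kernel bounds for $n=1$ in \cite{PvZ}. Zhang and Zhao \cite{ZZ} obtained two-sided and gradient bounds for $n=1$ and time-independent $\sigma,b$ in Bessel potential spaces, down to the index $-1/2$.

The work closest to ours is that of Menozzi and Pagliarani \cite{MP}. They take $n\le2$, $b\in L^\infty_T\mathcal C^\beta_\bd$, $\sigma$ of H\"older index $\gamma$ and $F_2$ of index $1+\gamma$, where
\begin{equation}\label{MPrange}
-\tfrac12<\beta<0,\qquad \gamma>-\beta
\end{equation}
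(their $\nu+\beta$ is our $\gamma$). Their Theorem 1 gives well-posedness, two-sided and gradient bounds, and H\"older estimates of any order below $1+\beta$ for the gradient in the backward variable and below $\gamma\wedge(1+\beta)$ in the forward variable.

Rougher drifts require some structure; see \cite{KP} for a counterexample to uniqueness. One possibility is to enhance the drift \cite{DD,HZZZ}. Another is to control its divergence, as in \cite{Os,HZ,GP} for $n=1$. In this direction, Chen, Hao and Zhang \cite{CHZ25} proved weak well-posedness of the kinetic equation with additive noise and $F=(0,x_1)$ for $\beta>-1$ and bounded $\dv_1b$. They allow weights and time integrability, but do not give pointwise density bounds. In \cite{CHZ26} they treat $n=1$, additive noise and divergence-free drifts of regularity $-1$ with iterated logarithmic corrections, including two-sided bounds. For linear $F$, Gaussian bounds are also known for operators in divergence form with measurable coefficients \cite{LPP}.

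We show that both inequalities in \eqref{MPrange}, as well as the divergence conditions of \cite{CHZ25,CHZ26}, are instances of one condition on the distribution
\begin{equation}\label{defc}
\fc:=\A^*1=\sum_{k,l=1}^d\partial_k\partial_la_{kl}-\dv F-\dv_1b,
\end{equation}
and we determine the sharp form of that condition.

\subsection{Assumptions and main results}
Fix an even $\chi\in C_c^\infty(\R^N;[0,1])$, equal to $1$ on $\{|\eta|_\bd\le1\}$ and supported in $\{|\eta|_\bd\le2\}$. For $j\ge0$ let $S_j$ be the Fourier multiplier with symbol $\chi(\Lambda_{2^{-j}}\,\cdot)$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$.

A \emph{modulus} is a non-decreasing function $\omega$ on $(0,1]$ such that $\omega(1)=1$ and $\omega(r)/r$ is non-increasing. We write $\omega_j=\omega(2^{-j})$. Fix three moduli $\varpi,\omega,\mu$, a constant $K\ge1$ and a compact convex set $\mathcal E$ of invertible $d\times d$ matrices. The coefficients are measurable, and the following conditions are required for all $t\in[0,T]$, all $j\ge0$ and all $x,y$ with $r:=|x-y|_\bd\in(0,1]$.
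\begin{itemize}
\item[] \textbf{[H-H\"or]} $K^{-1}I\le a\le KI$. For $i\ge2$, $F_i$ is differentiable in $x_{i-1}$ and $\nabla_{i-1}F_i\in\mathcal E$.
\item[] \textbf{[H-$\sigma$]} $|a(t,x)-a(t,y)|\le K\varpi(r)$.
\item[] \textbf{[H-$F$]} $\sup_t|F(t,0)|<\infty$, $|F_1(t,x)-F_1(t,y)|\le K$ and, for $i\ge2$,
\[
|F_i(t,x)-F_i(t,y)-\nabla_{i-1}F_i(t,y)(x_{i-1}-y_{i-1})|\le Kr^{2i-3}\varpi(r).
\]
\item[] \textbf{[H-$b$]} $\|S_jb(t)\|_\infty\le K2^j\omega_j$.
\item[] \textbf{[H-$\fc$]} $\|S_j\fc(t)\|_\infty\le K4^j\mu_j$.
\end{itemize}
We say that \textbf{[H]} holds if, in addition, $\int_0^1\varpi(r)r^{-1}\dd r<\infty$ and
\begin{equation}\label{Young}
\int_0^1\frac{\omega(r)\mu(r)}{r^2}\dd r<\infty .
\end{equation}
For power moduli, \eqref{Young} is the condition for the existence of the Young integral \cite{Yo}.

For $\omega(r)=r^{1+\beta}$ with $\beta\in[-1,0)$, \textbf{[H-$b$]} means that $b\in L^\infty_T\mathcal C_\bd^\beta$. For $\mu(r)=r^\varrho$, \textbf{[H-$\fc$]} means that $\fc\in L^\infty_T\mathcal C^{\varrho-2}_\bd$. We stress that \emph{with $\mu=\varpi\vee\omega$, \textbf{\textup{[H-$\fc$]}} follows from the other four conditions}, after enlarging $K$ (Lemma \ref{lem:auto}). It is an additional hypothesis only when a smaller $\mu$ is chosen.

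Let $\Theta=(n,d,T,K,\mathcal E,\varpi,\omega,\mu)$. Under \textbf{[H]} the sequence $\eps_j:=\varpi_j+2^j\omega_j\mu_j$ is summable. Hence the functions
\[
\Ob(r):=\sum_{j\ge0}(1\wedge2^jr)\frac{\eps_j}{2^j\mu_j},\qquad
\Of(r):=\sum_{j\ge0}(1\wedge2^jr)\frac{\eps_j}{2^j\omega_j}
\]
are bounded and tend to $0$ with $r$.

Let $\rho$ be a smooth probability density supported in $\{|x|_\bd\le1\}$, and $\rho_k=k^Q\rho(\Lambda_k\,\cdot)$. The \emph{mollified equation} is \eqref{SDE} with $(a^k,F^k,b^k)=(a,F,b)*\rho_k$ and $\sigma^k=(2a^k)^{1/2}$. We denote by $\theta_{t,s}(x)$ any solution of
\[
\dot\theta_{t,s}(x)=(F_1*\rho,F_2,\dots,F_n)(t,\theta_{t,s}(x)),\qquad\theta_{s,s}(x)=x .
\]
By Lemma \ref{lem:flow}, the estimates below are equivalent for all choices of $\theta$ and for the regularized flow of \cite{MP}. Finally, put $\T_h=\Lambda_{\sqrt h}$ and, for given $s<t$,
\[
\bg_\lambda(x,y):=(t-s)^{-Q/2}\exp\big(-\lambda^{-1}|\T_{t-s}^{-1}(\theta_{t,s}(x)-y)|^2\big).
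\]

\begin{theorem}[Main estimates]\label{thm:main}
Assume \textbf{\textup{[H]}}.
\begin{itemize}
\item[(i)] \emph{Well-posedness.} For every $t_0\in[0,T)$ and every initial law $\pi$, the martingale problem of Definition \ref{def:MP} has exactly one solution $P_{t_0,\pi}$. It is the weak limit of the laws of the mollified equations.
\item[(ii)] \emph{Markov property.} The canonical process $X$ is Markov under $P_{t_0,\pi}$, with transition function $P_{s,\delta_x}(X_t\in\cdot)$.
\item[(iii)] \emph{Density estimates.} The transition function has a density $p(s,x,t,y)$. There are $C,\lambda\ge1$, depending only on $\Theta$, with the following property. Let $0\le s<t\le T$, $h=t-s$, $x,x',y,y'\in\R^N$ and $\delta\in\{0,1\}$. Write $p(x,y)=p(s,x,t,y)$, $r_x=|x-x'|_\bd/\sqrt h$ and $r_y=|y-y'|_\bd/\sqrt h$. Then
\begin{align}
C^{-1}\bg_{1/\lambda}(x,y)\le p(x,y)&\le C\bg_\lambda(x,y),\label{E1}\\
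|\nabla_{x_1}p(x,y)|&\le Ch^{-1/2}\bg_\lambda(x,y),\label{E2}\\
|\nabla_{x_1}p(x,y)-\nabla_{x_1}p(x',y)|&\le Ch^{-1/2}\Ob(r_x)\big(\bg_\lambda(x,y)+\bg_\lambda(x',y)\big),\label{E3}\\
|p(x,y)-p(x',y)|&\le Cr_x\Ob(r_x)\big(\bg_\lambda(x,y)+\bg_\lambda(x',y)\big)\quad\text{if }x_1=x_1',\label{E4}\\
|\nabla^\delta_{x_1}p(x,y)-\nabla^\delta_{x_1}p(x,y')|&\le Ch^{-\delta/2}\Of(r_y)\big(\bg_\lambda(x,y)+\bg_\lambda(x,y')\big).\label{E5}
\end{align}
\item[(iv)] \emph{Dynamics.} Under $P_{t_0,\delta_x}$, the integrals $\int_{t_0}^tb^k(r,X_r)\dd r$ converge in $L^2$, uniformly in $t$, to a process $\mathcal B$ of zero quadratic variation. The process $X^1_t-\int_{t_0}^tF_1(r,X_r)\dd r-\mathcal B_t$ is a continuous martingale with bracket $\int_{t_0}^t\sigma\sigma^*(r,X_r)\dd r$, and the equations for $X^2,\dots,X^n$ hold pathwise.
\end{itemize}
\end{theorem}

In the H\"older scale the result takes the following form.

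\begin{corollary}[H\"older coefficients]\label{cor:holder}
Let $\gamma\in(0,1)$ and $0<-\beta<\varrho<1$. Assume \textbf{\textup{[H-H\"or]}}, \textbf{\textup{[H-$\sigma$]}} and \textbf{\textup{[H-$F$]}} with $\varpi(r)=r^\gamma$, and
\[
b\in L^\infty_T\mathcal C^\beta_\bd,\qquad\fc\in L^\infty_T\mathcal C^{\varrho-2}_\bd .
\]
Then Theorem \ref{thm:main} holds with $\Ob(r)$ replaced by $1\wedge r^{1+\beta}$ and $\Of(r)$ by $1\wedge r^\varrho$. The assumption on $\fc$ is automatic for $\varrho=\gamma\wedge(1+\beta)$.
\end{corollary}

For $\varrho=\gamma\wedge(1+\beta)$, the inequality $-\beta<\varrho$ is exactly \eqref{MPrange}. Thus the corollary contains \cite[Theorems 1 and 2]{MP} and adds both endpoint exponents; the two notions of solution agree by Remark \ref{rem:MP}. Our second theorem shows that \eqref{Young} cannot be weakened.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $d\ge2$, $n\ge1$ and $\varpi(r)=r^\gamma$ with $\gamma\in(0,1)$. Let $\omega,\mu$ be moduli with $\mu\le\varpi\vee\omega$ and
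\begin{equation}\label{neg}
\sup_{j\ge0}\ (2^j\omega_j)^{-1}\sum_{k\le j}2^k\omega_k<\infty .
\end{equation}
If \eqref{Young} fails, there are time-independent coefficients satisfying the five conditions \textbf{\textup{[H-H\"or]}}--\textbf{\textup{[H-$\fc$]}}, for some $K$ and $\mathcal E=\{I\}$, with the following property. For every mollifier with $\hat\rho\ge0$, every starting point and every $T>0$, no subsequence of the laws of the mollified equations is tight.
\end{theorem}

The inequality $\mu\le\varpi\vee\omega$ is no restriction, by Lemma \ref{lem:auto}. Condition \eqref{neg} says that the drift class has negative regularity; it holds for $\omega(r)=r^{1+\beta}$ with $\beta\in[-1,0)$.

\begin{remark}[Scope of the results]
(a) With no information on $\fc$, the condition is $\int_0^1\omega(\omega+\varpi)r^{-2}\dd r<\infty$. So for $d\ge2$, \eqref{MPrange} is the exact unconditional range in the H\"older scale. Its boundary is reached in finer spaces: time-independent $b\in\mathbb B^{-1/2}_{\bd,\infty,2}$ is allowed if $\gamma>1/2$, and $b\in\mathbb B^{-\gamma}_{\bd,\infty,1}$ if $\gamma\le1/2$. To see this, call the index $\beta$ and take $\omega_j$ proportional to $2^{-j(1+\beta)}\sum_k2^{-c|j-k|}2^{k\beta}\|\Delta_kb\|_\infty$ with $c>0$ small.

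(b) If $\fc\in L^\infty_T\mathcal C_\bd^{-1}$, we may take $\mu(r)=r$, and \textbf{[H]} only asks that $\varpi$ and $\omega$ be Dini moduli. This includes the drifts of \cite{CHZ26}, now with gradient bounds and for degenerate systems.

(c) For $n=2$, $F=(0,x_1)$, constant $\sigma$ and a force $b(t,x_2)$ that depends only on the position, $\fc=0$. Every Euclidean regularity above $-1/3$ is then allowed, whereas \eqref{MPrange} requires more than $-1/6$.

(d) Theorem \ref{thm:sharp} concerns classes of coefficients. Particular drifts outside \textbf{[H]} may still have Gaussian bounds, as in \cite{Os}, and we make no claim of necessity for $d=1$. Remark \ref{rem:exp} shows that the H\"older exponents are optimal.
\end{remark}

The proof uses neither a parametrix series nor the density for $b=0$, since the cancellations in \eqref{defc} may involve all the coefficients. Several ingredients are borrowed. Dyadic Schauder estimates with coefficients frozen along a characteristic come from Hao, Wu and Zhang \cite{HWZ}. The linearization and the control and chaining argument follow \cite{DM,CMPZ}. Additive functionals are estimated by Zvonkin's method \cite{Zv}. The central step is Lemma \ref{lem:key}, which extends to the whole operator, and to its adjoint, the integration by parts applied to $b\cdot\nabla u$ in \cite{HZ,CHZ25}.

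Section \ref{sec:prelim} collects the tools and proves that lemma. Section \ref{sec:density} establishes density estimates that are uniform in the mollification. Section \ref{sec:cauchy} solves the singular Cauchy problem, and Section \ref{sec:MP} completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:holder}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}. Two controllability lemmas are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

We write $\la z\ra=(1+|z|^2)^{1/2}$, and $\iota:\R^d\to\R^N$ for the embedding onto the first block. The weighted length $|\alpha|_\bd$ of a multi-index counts each derivative in $x_i$ with weight $2i-1$. Unless stated otherwise, the constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on $\Theta$. In particular, they do not depend on $\sup_t|F(t,0)|$. We put
\[
\sfb_j:=2^j\omega_j,\qquad\sfc_j:=4^j\mu_j,\qquad\text{so that}\quad\eps_j=\varpi_j+\sfb_j\mu_j .
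\]
The sequences $\sfb_j$, $2^j\mu_j$ and $2^j\varpi_j$ are non-decreasing and at least $1$.

\subsection{Scaling and characteristics}\label{sec:scaling}
Since $|F_1-F_1*\rho|\le K$, we may move this difference into $b$ and enlarge $K$. This changes neither $\A$, nor $\fc$, nor the mollified equation. The field $F$ is then uniformly continuous in space, uniformly in time, and $\theta$ solves $\dot\xi_t=F(t,\xi_t)$. We call the solutions of this ODE \emph{characteristics}. By Carath\'eodory's theorem, at least one passes through each point. We also extend the coefficients periodically in time and then assume $T\ge4$.

Let $\fC$ be the class of triples $(a,F,b)$ on $\R\times\R^N$ that satisfy \textbf{[H]} with parameters $\Theta$ and have $F$ continuous in space. The assumptions are convex and translation invariant, and $\fc$ is linear in $(a,F,b)$. Hence $\fC$ is stable under mollification.

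The class is also stable under scaling. For $s\in\R$ and a dyadic number $\ell=2^{-J}\le1$, put
\[
(a_\ell,F_\ell,b_\ell)(t,x):=(a,\ \ell^2\Lambda_\ell^{-1}F,\ \ell b)(s+\ell^2t,\Lambda_\ell x).
\]
These are the coefficients of $\Lambda_\ell^{-1}X_{s+\ell^2t}$, and $\fc$ becomes $\ell^2\fc(s+\ell^2t,\Lambda_\ell x)$. They satisfy the five conditions with $\varpi(\ell r)$, $\omega_{j+J}$, $\mu_{j+J}$ in place of $\varpi(r)$, $\omega_j$, $\mu_j$, so they belong to $\fC$. In this way any time interval of length at most $T$ can be turned into $[0,\tau]$ with $\tau\in[1,T]$.

\begin{lemma}[Comparison of paths]\label{lem:flow}
Let $I$ be an interval of length at most $h\le T$, let $s\in I$, and let $z,z',e$ be continuous paths on $I$ with
$z_t-z'_t=z_s-z'_s+\int_s^t(F(r,z_r)-F(r,z'_r))\dd r+e_t$. Then
\[
\sup_I|\T_h^{-1}(z-z')|\lesssim1+|\T_h^{-1}(z_s-z'_s)|+\sup_I|\T_h^{-1}e| .
\]
In particular, any two characteristics satisfy $\la\xi_t-\xi'_t\ra\asymp\la\xi_s-\xi'_s\ra$ for $|t-s|\le T$.
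\end{lemma}

\begin{proof}
By scaling we may take $h\in[1,T]$. Cutting a segment into short pieces, we get from \textbf{[H-$F$]}
\begin{equation}\label{lin}
|F(t,x)-F(t,y)|\lesssim\la x-y\ra .
\end{equation}
Gronwall's lemma gives the claim.
\end{proof}

\subsection{Weights and test functions}
Let $M=Q+2$. A \emph{weight} is a bounded continuous function $w>0$ on $\R\times\R^N$ such that
\begin{equation}\label{weight}
w(s,\xi_s)\le C_0\la y-\xi_t\ra^Mw(t,y)
\end{equation}
for every characteristic $\xi$, every $y$ and $|t-s|\le T$. By Lemma \ref{lem:flow}, we can fix $C_0=C_0(\Theta)$ so that the constant $1$ is a weight, and so is $\la y-\zeta_t\ra^{-M}$ for every characteristic $\zeta$. Since $|\Lambda_\ell z|\le|z|$, the function $w(s+\ell^2t,\Lambda_\ell x)$ is a weight for the rescaled triple. Taking $s=t$ in \eqref{weight} and convolving with the kernels of $S_{k+1}$ and $S_k$ gives the Bernstein inequalities
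\begin{equation}\label{bern}
\|w\,\partial^\alpha\Delta_ku\|_\infty\le C_\alpha2^{k|\alpha|_\bd}\|w\Delta_ku\|_\infty,\qquad\|wS_ku\|_\infty\lesssim2^{kQ}\|wu\|_{L^1}.
\end{equation}

Let $L=M+2n+N+3$. A \emph{$(j,\xi)$-bump} is a function
\[
\phi(x)=2^{jQ}\Phi\big(\Lambda_{2^j}(x-\xi)\big),\qquad\Phi\in\cS,\quad|\partial^\alpha\Phi(z)|\le\la z\ra^{-L}\ \text{ for }|\alpha|\le L .
\]

\begin{lemma}[Duality]\label{lem:dual}
Suppose that $\|S_kf\|_\infty\le f_k$, where $f_k\le f_{k+1}\le4f_k$ for all $k$. Then, for $j\ge0$ and $\varphi\in\cS$,
\[
|\la f,\varphi\ra|\lesssim f_j\sum_{|\alpha|\le3}2^{-j|\alpha|_\bd}\|\partial^\alpha\varphi\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Write $f=S_jf+\sum_{k>j}\Delta_kf$. The first term contributes at most $f_j\|\varphi\|_{L^1}$. For $k\ge1$ we have $\Delta_k=\tilde\Delta_k\Delta_k$, where $\tilde\Delta_k$ has symbol $\tilde\chi(\Lambda_{2^{-k}}\cdot)$ for an even $\tilde\chi\in C_c^\infty(\R^N\setminus\{0\})$. Writing $\tilde\chi=\sum_{|\alpha|=3}\eta^\alpha\chi_\alpha$ with $\chi_\alpha\in C_c^\infty$, we get
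\[
\|\tilde\Delta_k\varphi\|_{L^1}\lesssim8^{j-k}\sum_{|\alpha|=3}2^{-j|\alpha|_\bd}\|\partial^\alpha\varphi\|_{L^1},\qquad k>j .
\]
Since $\|\Delta_kf\|_\infty\le2\cdot4^{k-j}f_j$, summing over $k$ proves the claim.
\end{proof}

\subsection{The frozen operator}
Let $\bA(t,\xi)$ be the block matrix with entries $\nabla_{i-1}F_i(t,\xi)$ in positions $(i,i-1)$ and zeros elsewhere. Define
\[
\tilde\A^\xi_t:=\Tr\big(a(t,\xi)\nabla_1^2\big)+\big(F(t,\xi)+\bA(t,\xi)(x-\xi)\big)\cdot\nabla,
\]
\[
\D^\xi_t:=\A_t-\tilde\A^\xi_t=\Tr(\bar a\nabla_1^2)+\bar F\cdot\nabla+b\cdot\nabla_1 .
\]
At the point $x=\xi+\Lambda_{2^{-j}}z$, the remainders $\bar a$ and $\bar F$ satisfy
\begin{equation}\label{rem}
|\bar a|\lesssim\varpi_j\la z\ra,\qquad|\bar F_1|\lesssim\la z\ra,\qquad|\bar F_i|\lesssim2^{-j(2i-3)}\varpi_j\la z\ra^{2n}\quad(i\ge2).
\end{equation}
Indeed, let $r=2^{-j}|z|_\bd$. If $r\le1$, use the assumptions and $\varpi(r)\le(1+|z|_\bd)\varpi_j$. If $r>1$, use $|\bar a|\lesssim r$, $|\bar F|\lesssim\la x-\xi\ra\lesssim r^{2n-1}$ and $2^{-j}\le\varpi_j$. Since $\bA$ has zero trace, $(\tilde\A^\xi_t)^*1=0$. Therefore
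\begin{equation}\label{cD}
\la\fc(t),\varphi\ra=\la\D^\xi_t\varphi,1\ra,\qquad\varphi\in\cS .
\end{equation}

\begin{lemma}\label{lem:auto}
The first four conditions imply $\|S_j\fc(t)\|_\infty\lesssim4^j(\varpi_j+\omega_j)$.
\end{lemma}

\begin{proof}
We have $S_j\fc(t,\xi)=\la\fc(t),\phi\ra$, where $\phi$ is a fixed multiple of a $(j,\xi)$-bump. By \eqref{cD}, \eqref{rem} and Lemma \ref{lem:dual}, this is $O(4^j\varpi_j+2^j+2^j\sfb_j)$.
\end{proof}

The next lemma is proved in Appendix \ref{app}. We write $\bR^{-*}=(\bR^{-1})^*$.

\begin{lemma}[Gramian]\label{lem:gram}
Let $\bM:[0,1]\to\R^{N\times N}$ be measurable, with $|\bM|\le K'$, $\bM_{i,i-1}\in\mathcal E$ and $\bM_{il}=0$ for $l<i-1$. Let $\dot\bR=\bM\bR$ and $\bR_0=I$. Then $\int_0^1|\iota^*\bR_v^{-*}\eta|^2\dd v\ge c|\eta|^2$ for all $\eta\in\R^N$, with $c=c(n,d,K',\mathcal E)>0$.
\end{lemma}

\begin{lemma}[Frozen evolution of a block]\label{lem:frozen}
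Let $\xi$ be a characteristic, $s\in\R$, and let $\psi_j$ be the kernel of $\Delta_j$. There is a Lipschitz path $(\phi_t)_{|t-s|\le T}$ in $\cS$ with $\phi_s=\psi_j(\cdot-\xi_s)$ and
\[
\partial_t\phi_t=(\tilde\A_t^{\xi_t})^*\phi_t\quad(t>s),\qquad\partial_t\phi_t=-\tilde\A_t^{\xi_t}\phi_t\quad(t<s),
\]
such that $\phi_t$ is $Ce^{-c4^j|t-s|}$ times a $(j,\xi_t)$-bump.
\end{lemma}

\begin{proof}
Put $t=s\pm4^{-j}\tau$ and $\phi_t(x)=2^{jQ}\Phi_\tau(\Lambda_{2^j}(x-\xi_t))$. Both equations become
\[
\partial_\tau\Phi=\Tr(\mathsf a_\tau\nabla_1^2\Phi)-\bM_\tau z\cdot\nabla\Phi,\qquad\mathsf a_\tau=a(t,\xi_t),\quad\bM_\tau=\pm\bA(t,\xi_t).
\]
Let $\dot\bR=\bM\bR$ and $\bR_0=I$. A solution is given by
\[
\widehat{\Phi_\tau\circ\bR_\tau}(\eta)=\hat\Phi_0(\eta)e^{-q_\tau(\eta)},\qquad q_\tau(\eta)=\int_0^\tau|\mathsf a_v^{1/2}\iota^*\bR_v^{-*}\eta|^2\dd v .
\]
As $\bM$ is bounded and strictly triangular, $\bR_\tau^{\pm1}$ and the coefficients of $q_\tau$ grow at most polynomially in $\tau$. This proves the claim for $\tau\le T$, which covers $j=0$.

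The matrix $\T_\tau^{-1}\bR_{\tau v}\T_\tau$ is the resolvent of $v\mapsto\bM_{\tau v}$. So Lemma \ref{lem:gram}, applied with $\pm\mathcal E$, gives $q_\tau(\eta)\gtrsim|\T_\tau\eta|^2\ge\tau|\eta|^2$ for $\tau\ge1$. For $j\ge1$, $\hat\Phi_0$ is a fixed function with compact support away from $0$. Hence each Schwartz seminorm of $\Phi_\tau$ is $O(e^{-c\tau})$.
\end{proof}

\subsection{The main bilinear estimate}

\begin{lemma}\label{lem:key}
Fix $t$, $\xi$ and a weight $w$, and write $\D=\D^\xi_t$, $w=w(t,\cdot)$. For $j,k\ge0$, every bounded $u$ and every $(j,\xi)$-bump $\phi$,
\begin{align}
w(\xi)|\la\D\Delta_ku,\phi\ra|&\lesssim4^j\eps_j\frac{\sfc_k}{\sfc_j}\|w\Delta_ku\|_\infty,\label{keyb}\\
w(\xi)|\la\D\phi,\Delta_ku\ra|&\lesssim4^j\eps_j\frac{\sfb_k}{\sfb_j}\|w\Delta_ku\|_\infty.\label{keyf}
\end{align}
\end{lemma}

\begin{proof}
Put $v=\Delta_ku$ and normalize so that $\|wv\|_\infty=w(\xi)$. By \eqref{weight} and \eqref{bern},
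\[
|\partial^\alpha v(\xi+\Lambda_{2^{-j}}z)|\lesssim2^{k|\alpha|_\bd}\la z\ra^M,\qquad|\alpha|\le4 .
\]
Suppose first that $\D$ acts on the factor of lower frequency. We use \eqref{rem} for the terms with $\bar a$ and $\bar F$, and Lemma \ref{lem:dual} at level $j\vee k$ for the term with $b$. Since $2^{-j(2i-3)}2^{l(2i-1)}\le4^l$ for $l\le j$ and $i\ge2$, we obtain
\begin{equation}\label{direct}
|\la\D v,\phi\ra|\lesssim4^k\varpi_j+2^k\sfb_j\quad(k\le j),\qquad
|\la\D\phi,v\ra|\lesssim4^j\varpi_j+2^j\sfb_k\quad(k>j).
\end{equation}
For the other two cases, apply \eqref{cD} to $v\phi$. The Leibniz rule gives
\[
\la\D v,\phi\ra+\la\D\phi,v\ra=\la\fc,v\phi\ra-2\int\bar a\nabla_1v\cdot\nabla_1\phi\dd x .
\]
The right-hand side is $O(\sfc_{j\vee k}+2^{j+k}\varpi_j)$, by Lemma \ref{lem:dual} and \eqref{rem}. Hence
\begin{equation}\label{indirect}
\begin{aligned}
|\la\D v,\phi\ra|&\lesssim\sfc_k+2^{j+k}\varpi_j+2^j\sfb_k&&(k>j),\\
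|\la\D\phi,v\ra|&\lesssim\sfc_j+2^{j+k}\varpi_j+2^k\sfb_j&&(k\le j).
\end{aligned}
\end{equation}
On the other hand, the monotonicity properties of the moduli give
\begin{align*}
4^j\eps_j\frac{\sfc_k}{\sfc_j}&=4^k\varpi_j\frac{\mu_k}{\mu_j}+\sfb_j\sfc_k\ \ge\ 2^k2^{j\wedge k}\varpi_j+\max(\sfc_k,2^k\sfb_j),\\
4^j\eps_j\frac{\sfb_k}{\sfb_j}&=2^{j+k}\varpi_j\frac{\omega_k}{\omega_j}+\sfc_j\sfb_k\ \ge\ 2^j2^{j\wedge k}\varpi_j+\max(\sfc_j,2^j\sfb_k).
\end{align*}
Finally, $2^j\sfb_k\le2^k\sfb_j$ for $k>j$, and the reverse inequality holds for $k\le j$. So \eqref{direct} and \eqref{indirect} imply the claim.
\end{proof}

If $u$ is bounded and $\sum_k\sfc_k\|\Delta_ku\|_\infty<\infty$, we define
\[
\A_tu:=\sum_{k\ge0}\A_t\Delta_ku .
\]
The series converges in $\cS'$ by \eqref{keyb} with $j=0$. For $u\in C_b^\infty$ this is the usual meaning of $\A_tu$.

\begin{definition}\label{def:sol}
Let $I$ be a compact interval. A \emph{solution} of $\partial_tu+\A_tu=f$ on $I$ is a bounded continuous function $u$ on $I\times\R^N$ such that $\sup_{t\in I}\sum_k\sfc_k\|\Delta_ku(t)\|_\infty<\infty$ and
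\[
\la u(t)-u(s),\phi\ra=\int_s^t\la f(r)-\A_ru(r),\phi\ra\dd r,\qquad s,t\in I,\quad\phi\in\cS .
\]
\end{definition}

\section{Uniform density estimates for the mollified equation}\label{sec:density}

A triple in $\fC$ is called \emph{smooth} if $a$, $b$ and $\nabla F$ belong to $L^\infty C_b^\infty$. Mollified triples are smooth. For a smooth triple we take $\sigma=(2a)^{1/2}$ and use two classical consequences of the smoothness of the stochastic flow and its inverse \cite{Ku}.
\begin{itemize}
\item For $\varphi\in C_b^\infty$ and $f\in L^\infty C_b^\infty$, the function $u(s,x)=\E_{s,x}[\varphi(X_t)-\int_s^tf(r,X_r)\dd r]$ belongs to $L^\infty C_b^\infty$ on bounded time intervals and solves $\partial_su+\A_su=f$.
\item If $X_s$ has a density in $C_c^\infty$, the densities $m(t)$ of $X_t$ belong to $L^\infty C_b^\infty$ on bounded time intervals and solve $\partial_tm=\A_t^*m$.
\end{itemize}

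\begin{theorem}\label{thm:smooth}
For every smooth triple in $\fC$, the transition density exists and satisfies \eqref{E1}--\eqref{E5}, where $\theta$ is the flow of $F$ and the constants depend only on $\Theta$.
\end{theorem}

\subsection{Schauder estimates}
Given a weight $w$ and a map $f:I\to\cS'$, put
\[
[f]_j:=\sup\big\{w(t,\xi)|\la f(t),\phi\ra|:\ t\in I,\ \xi\in\R^N,\ \phi\text{ a }(j,\xi)\text{-bump}\big\},\qquad\cN(f):=\sum_j\mu_j[f]_j .
\]
For a function $f$ we have $[f]_j\lesssim\sup_t\|wf\|_\infty$. When no weight is mentioned, $w=1$.

\begin{proposition}\label{prop:schauder}
Let $I=[t_0,t_1]$ have length at most $T$, and let $w$ be a weight.
\begin{itemize}
\item[(a)] For any triple in $\fC$, a solution of $\partial_tu+\A_tu=f$ with $u(t_1)=0$ satisfies
\[
\sfc_j\sup_t\|w\Delta_ju\|_\infty\lesssim\eps_j\cN(f)+\mu_j[f]_j .
\]
\item[(b)] For a smooth triple, a solution $m\in L^\infty C_b^\infty$ of $\partial_tm-\A_t^*m=f$ with $m(t_0)=0$ satisfies
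\[
\sfb_j\sup_t\|w\Delta_jm\|_\infty\lesssim\eps_j\sup_t\|wf\|_\infty .
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) Fix $(s,x)$ and a characteristic with $\xi_s=x$, and take $\phi_t$ from Lemma \ref{lem:frozen}. Differentiating $\la u(t),\phi_t\ra$ gives
\[
\Delta_ju(s,x)=\int_s^{t_1}\la\D_t^{\xi_t}u(t)-f(t),\phi_t\ra\dd t .
\]
Put $U(t)=\sum_k\sfc_k\|w(t)\Delta_ku(t)\|_\infty$, which is bounded by assumption. From \eqref{weight} and \eqref{keyb},
\begin{equation}\label{volterra}
\sfc_j\|w(s)\Delta_ju(s)\|_\infty\lesssim\eps_j\int_s^{t_1}4^je^{-c4^j(t-s)}U(t)\dd t+\mu_j[f]_j .
\end{equation}
Summing over $j$, we see that $H=\sup_te^{-\kappa(t_1-t)}U(t)$ satisfies
\[
H\le CH\sum_j\frac{4^j\eps_j}{c4^j+\kappa}+C\cN(f).
\]
Since $\sum_j\eps_j<\infty$, we can choose $\kappa=\kappa(\Theta)$ so large that the first term is at most $H/2$. Thus $\sup U\lesssim\cN(f)$, and we insert this in \eqref{volterra}.

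(b) Using $\phi_t$ for $t<s$, we have
\[
\Delta_jm(s,x)=\int_{t_0}^s\big(\la\D_t^{\xi_t}\phi_t,m(t)\ra+\la f(t),\phi_t\ra\big)\dd t .
\]
By \eqref{keyf}, the analogue of \eqref{volterra} holds with $\sfb$ in place of $\sfc$, with time reversed, and with last term $4^{-j}\sfb_j[f]_j$. As $4^{-j}\sfb_j\le\eps_j$, the same argument applies.
\end{proof}

In the rest of this section the triple is smooth.

\begin{lemma}[Interior estimates]\label{lem:interior}
Let $u,m\in L^\infty C_b^\infty$ solve $\partial_tu+\A_tu=0$ and $\partial_tm=\A_t^*m$ on $[0,1]$, and let $w$ be a weight. Then
\begin{gather}
\|w\Delta_ju(0)\|_\infty\lesssim\frac{\eps_j}{\sfc_j}\sup_t\|wu\|_\infty,\qquad
\|w\Delta_jm(1)\|_\infty\lesssim\frac{\eps_j}{\sfb_j}\sup_t\|wm\|_\infty,\label{int1}\\
\|wm(1)\|_\infty\lesssim\sup_t\|wm\|_{L^1}.\label{int2}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{int1}, apply Proposition \ref{prop:schauder} to $(1-t)u$ and to $tm$, and note that $\mu_j\le\eps_j$. Then \eqref{bern} and \eqref{int1} give, for every $k$,
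\[
\|wm(1)\|_\infty\lesssim2^{kQ}\|wm(1)\|_{L^1}+\Big(\sum_{j>k}\eps_j\Big)\sup_t\|wm\|_\infty .
\]
For $t\in(0,1]$, apply this after rescaling $[t-\ell^2,t]$, where $\ell$ is dyadic and $t/8<\ell^2\le t/2$. The finite quantity $H=\sup_tt^{Q/2}\|wm(t)\|_\infty$ therefore satisfies
\[
H\le C2^{kQ}\sup_t\|wm\|_{L^1}+CH\sum_{j>k}\eps_j .
\]
A large $k=k(\Theta)$ gives \eqref{int2}.
\end{proof}

\begin{lemma}[Additive functionals]\label{lem:tail}
For any initial law, any $f\in L^\infty C_b^\infty$ and any $\kappa>0$,
\[
\PP\Big(\sup_{t\le T}\Big|\int_0^tf(r,X_r)\dd r\Big|>\kappa\,\cN(f)\Big)\lesssim e^{-c\kappa^2}.
\]
\end{lemma}

\begin{proof}
Let $v$ solve $\partial_tv+\A_tv=f$ with $v(T)=0$. Since $\sfc_j\ge2^j$, Proposition \ref{prop:schauder} gives $\|v\|_\infty+\|\nabla_1v\|_\infty\lesssim\cN(f)$. By It\^o's formula,
\[
\int_0^tf(r,X_r)\dd r=v(t,X_t)-v(0,X_0)-\int_0^t(\nabla_1v\,\sigma)(r,X_r)\dd W_r .
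\]
The exponential martingale inequality concludes the proof.
\end{proof}

By Lemma \ref{lem:dual}, $\cN(b)\lesssim\sum_j\sfb_j\mu_j\lesssim1$. For the rescaled drift we have more precisely
\begin{equation}\label{small}
\cN(b_\ell)\lesssim\vartheta(\ell):=\varpi(\ell)+\sum_j2^j\mu_j\,\omega(2^{-j}\ell)\longrightarrow0\qquad(\ell\to0).
\end{equation}
The limit follows by dominated convergence, since \textbf{[H]} forces $\varpi(0+)=\omega(0+)=0$. Let $Y_t=\int_0^tb(r,X_r)\dd r+\int_0^t\sigma(r,X_r)\dd W_r$. Lemma \ref{lem:tail}, and Lemma \ref{lem:flow} with $e=\iota Y$, show that
\begin{equation}\label{tail}
\PP\Big(\sup_{t\le T}\big(|Y_t|+|X_t-\theta_{t,0}(x)|\big)>\kappa\Big)\lesssim e^{-c\kappa^2}\qquad\text{if }|X_0-x|\le1 .
\end{equation}

For the lower bound we need one more lemma, proved in Appendix \ref{app}.

\begin{lemma}[Control]\label{lem:control}
Let $\tau\in[1,T]$ and $x,y\in\R^N$. There is a path with $z_0=x$, $z_\tau=y$ and $\dot z_t=F(t,z_t)+\iota\upsilon_t$, where $\|\upsilon\|_\infty\lesssim\la\theta_{\tau,0}(x)-y\ra$.
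\end{lemma}

\subsection{Proof of Theorem \ref{thm:smooth}}
The estimates are invariant under scaling, so we prove them for $s=0$ and $t=\tau\in[1,T]$. Put $R=R(x,y)=|\theta_{\tau,0}(x)-y|$.

The Gaussian factors will come from Lemma \ref{lem:interior}, applied at a dyadic scale $\ell\le1/2$ that is exponentially small in $R^2$. For a characteristic $\zeta$, the function
\begin{equation}\label{wl}
w_\ell(t,z):=\la\Lambda_\ell^{-1}(z-\zeta_t)\ra^{-M}\le\mathbf 1_{\{|z-\zeta_t|\le1\}}+\ell^M
\end{equation}
becomes a weight after rescaling by $\ell$. We shall also use that both $\Omega=\Ob$ and $\Omega=\Of$ satisfy $\Omega(r/\ell)\le\Omega(r)/\ell$ and $\Omega(r)\ge1\wedge r$.

\medskip\noindent\underline{Step 1: upper bound.}
In this step we allow $\tau\in[1/4,T]$. Let $X_0$ have a smooth density supported in the unit ball around $x$, and let $m(t)$ be the density of $X_t$. Take the characteristic with $\zeta_\tau=y$. By Lemma \ref{lem:flow}, $\la\theta_{t,0}(x)-\zeta_t\ra\asymp\la R\ra$ on $[0,\tau]$. Hence \eqref{tail} gives $\PP(|X_t-\zeta_t|\le1)\lesssim e^{-cR^2}$. Rescaling $[\tau-\ell^2,\tau]$ and using \eqref{int2} and \eqref{wl}, we get
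\[
m(\tau,y)\lesssim\ell^{-Q}\sup_t\E\,w_\ell(t,X_t)\lesssim\ell^{-Q}\big(e^{-cR^2}+\ell^M\big).
\]
Choose $\ell$ with $\ell^M\asymp e^{-cR^2}$. Since $M=Q+2$, this gives $m(\tau,y)\lesssim\ell^2\lesssim e^{-c'R^2}$.

\medskip\noindent\underline{Step 2: forward regularity.}
By Step 1, for $t\in[\tau-1/4,\tau]$ we have $m(t,z)\lesssim1$ everywhere, and $m(t,z)\lesssim e^{-cR^2}$ if $|z-\zeta_t|\le1$. With this new $c$, choose again $\ell^M\asymp e^{-cR^2}$. Then $w_\ell m\lesssim\ell^M$ on $[\tau-\ell^2,\tau]$. Let $r=|y-y'|_\bd\le\ell$. The rescaled form of \eqref{int1}, together with \eqref{bern}, yields
\[
|m(\tau,y)-m(\tau,y')|\lesssim\ell^M\sum_j\big(1\wedge2^jr/\ell\big)\frac{\eps_j}{\sfb_j}\le\ell^{M-1}\Of(r).
\]
By symmetry we may assume $R(x,y)\le R(x,y')$. For $r>\ell$, both values of $m$ are then $O(\ell^M)$ and $\Of(r)\ge\ell$, so the final bound remains true.

Now let the initial law tend to $\delta_x$. By the Arzel\`a--Ascoli theorem, the law of $X_\tau$ has a continuous density $p(0,x,\tau,\cdot)$. It satisfies the upper bound in \eqref{E1}, and \eqref{E5} with $\delta=0$.

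\medskip\noindent\underline{Step 3: backward regularity.}
Let $\varphi$ be a smooth probability density supported in the unit ball around $y$. Put $u(s,z)=\E_{s,z}\varphi(X_\tau)$ and $\zeta_s=\theta_{s,0}(x)$. By the upper bound and Lemma \ref{lem:flow}, for $s\le1/4$ we have $u\lesssim1$, and $u(s,z)\lesssim e^{-cR^2}$ if $|z-\zeta_s|\le1$. With $\ell^M\asymp e^{-cR^2}$, it follows that $w_\ell u\lesssim\ell^M$ on $[0,\ell^2]$. Let $r=|x-x'|_\bd\le\ell$. By \eqref{int1} and \eqref{bern},
\begin{align*}
|\nabla_1u(0,x)|&\lesssim\ell^{M-1}\sum_j\frac{2^j\eps_j}{\sfc_j}\lesssim\ell^{M-1},\\
|\nabla_1u(0,x)-\nabla_1u(0,x')|&\lesssim\ell^{M-1}\Ob(r/\ell)\le\ell^{M-2}\Ob(r),\\
|u(0,x)-u(0,x')|&\lesssim\ell^M\sum_j\big(1\wedge2^jr/\ell\big)^3\frac{\eps_j}{\sfc_j}\le\ell^{M-2}r\,\Ob(r)\qquad\text{if }x_1=x_1'.
\end{align*}
The cube appears because each of $x_2,\dots,x_n$ has weight at least $3$. The case $r>\ell$ is handled as in Step 2, assuming $R(x,y)\le R(x',y)$. Since $M>2$, all these bounds contain a Gaussian factor. Letting $\varphi\to\delta_y$ and using the Arzel\`a--Ascoli theorem gives \eqref{E2}--\eqref{E4}.

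To obtain \eqref{E5} with $\delta=1$, differentiate the Chapman--Kolmogorov identity at time $\tau/2$. Then use \eqref{E2}, the case $\delta=0$, and the inequality
\[
R\lesssim1+|\theta_{\tau/2,0}(x)-z|+|\theta_{\tau,\tau/2}(z)-y|,
\]
which follows from Lemma \ref{lem:flow}.

\medskip\noindent\underline{Step 4: lower bound near the flow.}
We claim that for each $R_1$ there are $h_1,c_1>0$, depending only on $R_1$ and $\Theta$, such that
\begin{equation}\label{near}
p(s,z,s+h,z')\ge c_1h^{-Q/2}\qquad\text{if }h\le h_1\text{ and }|\T_h^{-1}(\theta_{s+h,s}(z)-z')|\le R_1 .
\end{equation}
Rescale $[s,s+h]$ to $[0,\tau']$, where $\tau'=h/\ell^2\in[1,4)$, and work with the rescaled coefficients. Let $\xi$ be the characteristic issued from the starting point, and $Z=X-\xi$. Compare $Z$ with the solution of
\[
\mathrm d\tilde Z_t=\bA(t,\xi_t)\tilde Z_t\dd t+\iota\sigma(t,\xi_t)\dd W_t,\qquad\tilde Z_0=0 .
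\]
By \eqref{rem} with $2^{-j}=\ell$, the rescaled remainders $\bar a$ and $\bar F$ at $X_t$ are $O(\varpi(\ell)\la Z_t\ra^{2n})$. The same holds for $\sigma(t,X_t)-\sigma(t,\xi_t)$, by ellipticity. All moments of $Z$ are bounded by \eqref{tail}. So Lemma \ref{lem:tail}, \eqref{small} and Gronwall's lemma give $\E|Z_{\tau'}-\tilde Z_{\tau'}|\lesssim\vartheta(\ell)$.

By Lemma \ref{lem:gram}, $\tilde Z_{\tau'}$ is a centered Gaussian vector with covariance comparable to $I$. The densities $q$ of $Z_{\tau'}$ and $\tilde q$ of $\tilde Z_{\tau'}$ thus both have modulus of continuity $C\Of$. Convolving with $\rho_k$, we find
\[
\|q-\tilde q\|_\infty\lesssim\Of(1/k)+\|\nabla\rho_k\|_\infty\,\vartheta(\ell).
\]
Choosing $k$ large and then $\ell$ small proves \eqref{near}.

\medskip\noindent\underline{Step 5: chaining.}
Take the path $z$ of Lemma \ref{lem:control}. Let $k=\lceil k_0+R^2\rceil$ with $k_0\ge2$, let $h=\tau/k$, and put $D_i=\{z':|\T_h^{-1}(z'-z_{ih})|\le1\}$. On an interval of length $h$ we have $h^{-1/2}\int|\upsilon|\lesssim\sqrt h\la R\ra\lesssim1$. By Lemma \ref{lem:flow},
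\[
|\T_h^{-1}(\theta_{(i+1)h,ih}(z')-z'')|\le R_1,\qquad z'\in D_i,\quad z''\in D_{i+1},
\]
where $R_1=R_1(\Theta)$ does not depend on $k_0$. Now fix $k_0\ge T/h_1$. Each $D_i$ has volume $ch^{Q/2}$, so the Chapman--Kolmogorov identity and \eqref{near} give
\[
p(0,x,\tau,y)\ge(c_1h^{-Q/2})^k(ch^{Q/2})^{k-1}\gtrsim e^{-Ck}\gtrsim e^{-CR^2}.
\]
This completes the proof. \qed

\section{The singular Kolmogorov equation}\label{sec:cauchy}

Fix a triple in $\fC$. A sequence of triples $(a^k,F^k,b^k)\in\fC$ \emph{approximates} it if $\sup_{k,t}|F^k(t,0)|<\infty$ and, for each $t$, $(a^k,F^k)\to(a,F)$ locally uniformly and $b^k\to b$ in $\cS'$. The mollified triples are an example.

\begin{theorem}[Well-posedness and stability]\label{thm:cauchy}
Let $f\in L^\infty_T\cS$ and $\varphi\in\cS$. The problem
\begin{equation}\label{cauchy}
\partial_tu+\A_tu=f\quad\text{on }[0,T],\qquad u(T)=\varphi,
\end{equation}
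has exactly one solution in the sense of Definition \ref{def:sol}. Along any approximating sequence, the solutions $u^k$ converge to $u$ boundedly and locally uniformly.
\end{theorem}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:schauder}(a). Consider an approximating sequence for which the solutions $u^k$ exist; the mollified sequence is one. In this proof, constants may also depend on $f$, $\varphi$ and $\sup_{k,t}|F^k(t,0)|$.

By Lemma \ref{lem:dual}, $[f-\A^k\varphi]_j\le C\sfb_j$. Proposition \ref{prop:schauder}(a), applied to $u^k-\varphi$, gives
\begin{equation}\label{uk}
\sfc_j\sup_{k,t}\|\Delta_ju^k(t)\|_\infty\le C\eps_j .
\end{equation}
By \eqref{keyb} at scale $1$, it follows that $|\la\A^k_t\Delta_ju^k(t),\phi\ra|\le C_\phi\eps_j$, where $C_\phi$ is a Schwartz seminorm of $\phi$. The equation then shows that each block $\Delta_ju^k$ is Lipschitz in time, locally uniformly in space and uniformly in $k$. Together with \eqref{uk}, this makes $(u^k)$ bounded and locally equicontinuous.

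Let $u$ be the limit of a subsequence. It satisfies the bound \eqref{uk}, and $\Delta_ju^k(t)\to\Delta_ju(t)$ boundedly and locally uniformly, with all spatial derivatives. Hence $\la\A^k_t\Delta_ju^k(t),\phi\ra\to\la\A_t\Delta_ju(t),\phi\ra$ for all $j$ and $t$. By dominated convergence in $(j,t)$, $u$ solves \eqref{cauchy}. This proves existence for every triple in $\fC$. The argument therefore applies to every approximating sequence, and uniqueness gives convergence of the whole sequence.
\end{proof}

\section{The martingale problem}\label{sec:MP}

As in \cite{MP}, the test functions are the solutions of the Cauchy problem.

\begin{definition}\label{def:MP}
A probability $P$ on $C([t_0,T];\R^N)$ solves the \emph{martingale problem} with initial law $\pi$ if $X_{t_0}\sim\pi$ and, for all $f\in L^\infty_T\cS$ and $\varphi\in\cS$, the process
\[
u(t,X_t)-\int_{t_0}^tf(r,X_r)\dd r
\]
is a martingale for the natural filtration $(\mathcal F_t)$. Here $u$ is the solution of \eqref{cauchy}.
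\end{definition}

\subsection{Existence, uniqueness and Markov property}
Let $P^k$ be the law of the mollified equation started from $(t_0,x)$. By \eqref{tail} and scaling, $\E^k|Y_t-Y_s|^4\lesssim|t-s|^2$. Since $F$ has linear growth,
\begin{equation}\label{kolm}
\E^k|X_t-X_s|^4\le C\la x\ra^4|t-s|^2,
\end{equation}
where $C$ also depends on $\sup_t|F(t,0)|$. So $(P^k)$ is tight. By It\^o's formula, $P^k$ solves the martingale problem for the mollified triple. By Theorem \ref{thm:cauchy}, each limit point solves the singular martingale problem.

Let $P$ be any solution, with any initial law. Fix $s<t$ and $\phi\in\cS$. For $0<\delta<t-s$, let $u_\delta$ solve \eqref{cauchy} with $\varphi=0$ and $f=-\delta^{-1}\mathbf 1_{[t-\delta,t]}\phi$. Then
\[
\E\Big[\frac1\delta\int_{t-\delta}^t\phi(X_r)\dd r\,\Big|\,\mathcal F_s\Big]=u_\delta(s,X_s).
\]
Applied to a solution started from $(s,x)$, this shows that $P_{s,t}\phi(x):=\lim_{\delta\to0}u_\delta(s,x)$ exists and equals the expectation of $\phi(X_t)$ under that solution. Applied to $P$, it gives $\E[\phi(X_t)\mid\mathcal F_s]=P_{s,t}\phi(X_s)$.

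Thus every solution is Markov, with the same transition function. This proves uniqueness, and hence convergence of the whole sequence $P^k$. The map $x\mapsto P_{t_0,\delta_x}$ is measurable as a pointwise limit of measurable maps, and integration against $\pi$ handles a general initial law. Parts (i) and (ii) of Theorem \ref{thm:main} are proved.

\begin{remark}\label{rem:MP}
The bound \eqref{kolm} passes to the limit, so the same argument gives convergence of the laws along any approximating sequence. Under the assumptions of \cite{MP} we can take $\mu=\varpi\vee\omega$, and mollifying $b$ alone produces such a sequence by Lemma \ref{lem:auto}. For bounded $b$, our solution also solves the Stroock--Varadhan problem: the mollified coefficients converge in $L^1_{\rm loc}$ with local bounds, and the densities obey \eqref{E1} uniformly. The solution in \cite[Section 5.2]{MP} is the limit of these classical solutions, so it coincides with ours.
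\end{remark}

\subsection{Density estimates}
Fix $s<t$. Since $F^k\to F$ uniformly, Lemma \ref{lem:flow} shows that the flows $\theta^k$ of $F^k$ satisfy $\sup_x|\T_{t-s}^{-1}(\theta^k_{t,s}(x)-\theta_{t,s}(x))|\lesssim1$ for large $k$. By Theorem \ref{thm:smooth}, the mollified densities $p^k$ therefore satisfy \eqref{E1}--\eqref{E5} with the flow $\theta$ and with uniform constants. In particular, $p^k$ and $\nabla_{x_1}p^k$ are bounded and equicontinuous in $(x,y)$. Along a subsequence they converge locally uniformly to some $p$ and to $\nabla_{x_1}p$. By part (i), $p$ is the transition density, and it inherits the estimates. This proves (iii).

\begin{proof}[Proof of Corollary \ref{cor:holder}]
We apply Theorem \ref{thm:main} twice; by part (i) the density is the same both times. First take $\omega(r)=r^{1+\beta}$ and $\mu(r)=r^{\varrho'}$, where $\varrho'=\varrho\wedge(\gamma-\beta)>-\beta$. Then
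\[
\frac{\eps_j}{2^j\mu_j}=2^{-j(1+\beta)}+2^{-j(1+\gamma-\varrho')}\le2\cdot2^{-j(1+\beta)},
\]
so $\Ob(r)\lesssim1\wedge r^{1+\beta}$. Next take $\mu(r)=r^\varrho$ and $\omega(r)=r^{1+\beta'}$, where $\beta'=\beta\wedge(\gamma-\varrho)>-\varrho$. Then $\eps_j/\sfb_j=2^{-j\varrho}+2^{-j(\gamma-\beta')}\le2\cdot2^{-j\varrho}$, so $\Of(r)\lesssim1\wedge r^\varrho$. The last assertion is Lemma \ref{lem:auto}.
\end{proof}

\subsection{Dynamics}
Lemma \ref{lem:dual} gives $[b^k-b]_j\lesssim\sfb_j(1\wedge2^j/k)$. Hence $\cN(b^k-b^l)\to0$ as $k,l\to\infty$. Put $\mathcal B^k_t=\int_{t_0}^tb^k(r,X_r)\dd r$, a continuous functional of the path. By Lemma \ref{lem:tail},
\[
\sup_i\ \E^i\sup_t|\mathcal B^k_t-\mathcal B^l_t|^2\lesssim\cN(b^k-b^l)^2 .
\]
Letting $i\to\infty$ shows that $\mathcal B=\lim_k\mathcal B^k$ exists under $P=P_{t_0,\delta_x}$. Taking $i=k\to\infty$ and then $l\to\infty$ shows that the law of $(X,\mathcal B^k)$ under $P^k$ converges to that of $(X,\mathcal B)$ under $P$.

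Since $(a^k,F^k)\to(a,F)$ uniformly and the brackets are bounded, the martingale property, the bracket and the equations for $X^2,\dots,X^n$ pass to the limit. By Lemma \ref{lem:tail}, \eqref{small} and scaling,
\[
\E|\mathcal B_t-\mathcal B_s|^2\lesssim(t-s)\,\vartheta(\sqrt{t-s})^2,\qquad 0<t-s\le1,
\]
so $\mathcal B$ has zero quadratic variation.

It remains to undo the reduction of Section \ref{sec:scaling}. The mollifications of the bounded function $F_1-F_1*\rho$ converge to it boundedly and almost everywhere, and $X_r$ has a density for $r>t_0$. Its contribution to $\mathcal B$ is therefore the ordinary integral. This proves (iv) and completes the proof of Theorem \ref{thm:main}. \qed

\section{Optimality}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\underline{Step 1: the coefficients.}
By hypothesis, $\sum_j\sfb_j\mu_j=\infty$ and $\mu_j\le\omega_j\vee\varpi_j$. So $\sum_j\sfb_j(\mu_j\wedge e_j)=\infty$, either for $e_j=\omega_j$ (case A) or for $e_j=\varpi_j$ (case B). By \eqref{neg}, the partial sums of $(\sfb_j)$ grow geometrically and are comparable to $\sfb_j$. Hence $\sum_j\sfb_j^{-1}<\infty$. Put $\nu_j=c\,(\mu_j\wedge e_j\wedge\sfb_j^{-1})$ with $c\in(0,1]$ so small that
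\[
\sum_j\nu_j\le\tfrac12,\qquad\text{while still}\qquad\sum_j\sfb_j\nu_j=\infty .
\]
Let $v$ be the first scalar coordinate of $x_1$, and set
\[
V(v)=\sum_j\nu_j\cos(2^jv),\qquad f(v)=\sum_j\sfb_j\cos(2^jv).
\]
Take $F_1=0$, $F_i=x_{i-1}$ for $i\ge2$, and
\begin{align*}
&\text{case A:}&a&=I,&b&=(V',f,0,\dots,0),&m&=e^V;\\
&\text{case B:}&a&=\operatorname{diag}(1-V,1,\dots,1),&b&=(0,f,0,\dots,0),&m&=(1-V)^{-1}.
\end{align*}
In both cases $\fc=-V''$, so $\|S_j\fc\|_\infty\le\sum_{k\le j+1}4^k\mu_k\le8\cdot4^j\mu_j$. Condition \textbf{[H-$b$]} follows from \eqref{neg}. In case B, $V$ is $\gamma$-H\"older because $\nu_j\le2^{-j\gamma}$. Thus all five conditions hold.

\medskip\noindent\underline{Step 2: the mean velocity diverges.}
Mollification replaces $V,f$ by smooth functions $V_k,f_k$. Their Fourier coefficients are those of $V,f$ multiplied by numbers in $[0,1]$ that tend to $1$. Let $m_k$ be defined from $V_k$ as above.

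The first scalar coordinate $U$ of the mollified process is an autonomous diffusion. Modulo $2\pi$, its invariant density is proportional to $m_k$, and $1/2\le m_k\le2$. The increment of the second coordinate is
\[
Z_t=\int_0^tf_k(U_r)\dd r+\sqrt2\,W^{(2)}_t .
\]
Now $m_k$ is a power series in $V_k$ with non-negative coefficients and linear term $V_k$, and all Fourier coefficients of $V_k$ and $f_k$ are non-negative. So, when $U$ starts from the invariant law,
\begin{equation}\label{blow}
\frac{\E Z_t}t=\frac{\int_0^{2\pi}f_km_k}{\int_0^{2\pi}m_k}\ge\frac1{4\pi}\int_0^{2\pi}f_kV_k\longrightarrow\infty\qquad(k\to\infty),
\end{equation}
by Fatou's lemma and $\sum_j\sfb_j\nu_j=\infty$.

\medskip\noindent\underline{Step 3: no tightness.}
The scale function of $U$ has derivative $e^{-V_k}$ or $1$. In natural scale, $U$ is therefore a martingale whose bracket grows at a rate bounded below uniformly in $k$. By a time change, there is $\delta_0>0$, independent of $k$, such that $U$ visits every point of the circle before time $T/2$ with probability at least $\delta_0$.

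Suppose that a subsequence of the laws from some starting point is tight. Then there is $R$ such that $\PP(\sup_{t\le T}|Z_t|\ge R/2)\le\delta_0/2$ along this subsequence. The strong Markov property at the hitting time of $v$ gives
\[
\PP_v\Big(\sup_{t\le T/2}|Z_t|\ge R\Big)\le\tfrac12\qquad\text{for every }v .
\]
Since $Z$ is continuous, iterating gives $\PP_v(\sup_{t\le T/2}|Z_t|\ge lR)\le2^{-l}$ for all $l\ge1$. Hence $\E_v|Z_{T/2}|\le2R$ for every $v$, which contradicts \eqref{blow}.
\end{proof}

\begin{remark}[The exponents]\label{rem:exp}
(a) Keep the same $F$, and take $a=I$ and $b=(0,G'(v),0,\dots,0)$, where $G=\sum_j\omega_j\cos(2^jv)$ and $\omega$ satisfies \eqref{neg}. Then $\fc=0$. For the mollified equation,
\[
\partial_v\E_vZ_t=\int_0^te^{r\partial_v^2}G_k''\dd r=e^{t\partial_v^2}G_k-G_k .
\]
If $\omega$ is not a Dini modulus and $\hat\rho\ge0$, this tends to $-\infty$ at $v=0$. So the Dini condition is needed for a uniform bound \eqref{E2} even when $\fc=0$. If $\omega(r)=r^{1+\beta}$ with $\beta\in(-1,0)$, the limit $e^{t\partial_v^2}G-G$ has no H\"older exponent above $1+\beta$, as its Fourier coefficients show. So the exponent $1+\beta$ in \eqref{E3} cannot be raised.

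(b) Let $-\beta<\varrho\le\gamma\vee(1+\beta)$. In Step 1 take $f=0$ and $\nu_j=c2^{-j\varrho}$, using case A if $\varrho\le1+\beta$ and case B otherwise. Corollary \ref{cor:holder} applies, and by passage to the limit $m(v)\dd v$ is invariant for $U$ on the circle. If \eqref{E5} held with an exponent above $\varrho$, then $m$, and hence $V$, would be H\"older continuous with that exponent. This is false, so the exponent $\varrho$ is optimal as well.
\end{remark}

\appendix

\section{Proofs of the controllability lemmas}\label{app}

Both arguments adapt those of \cite{DM}.

\begin{proof}[Proof of Lemma \ref{lem:gram}]
The path $\eta(v)=\bR_v^{-*}\eta$ solves $\dot\eta=-\bM^*\eta$. Suppose the claim fails. Then there are admissible matrices $\bM^k$ and solutions $\eta^k$ with $|\eta^k(0)|=1$ and $\int_0^1|\eta^k_1|^2\to0$. Along a subsequence, $\bM^k\to\bM$ weakly-$*$ and $\eta^k\to\eta$ uniformly. The limit $\bM$ is admissible because $\mathcal E$ is closed and convex. Moreover $\dot\eta=-\bM^*\eta$, $|\eta(0)|=1$ and $\eta_1\equiv0$.

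If $\eta_1,\dots,\eta_l$ vanish identically and $l<n$, the $l$-th equation reads $\bM_{l+1,l}^*\eta_{l+1}=0$ almost everywhere. Hence $\eta_{l+1}\equiv0$. By induction $\eta\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:control}]
Let $\xi_t=\theta_{t,0}(x)$. For $\zeta\in\R^N$, let $\zeta^{(i)}$ be obtained from $\zeta$ by setting its first $i-1$ blocks to zero, and put $G_i=F_i(t,\xi_t+\zeta^{(i)})-F_i(t,\xi_t)$. By convexity of $\mathcal E$,
\[
F_i(t,\xi_t+\zeta)-F_i(t,\xi_t)=E_i\zeta_{i-1}+G_i ,
\]
where $E_i\in\mathcal E$ is an average of $\nabla_{i-1}F_i$ along a segment. The first term is absent for $i=1$. By \eqref{lin}, $|G_i|\lesssim\la\zeta^{(i)}\ra$, and we split
\[
G_i=\frac{G_i(\zeta^{(i)})^*}{\la\zeta^{(i)}\ra^2}\,\zeta+\frac{G_i}{\la\zeta^{(i)}\ra^2}.
\]
Therefore $F(t,\xi_t+\zeta)-F(t,\xi_t)=\bM(t,\zeta)\zeta+e(t,\zeta)$. Here $\bM$ and $e$ are continuous in $\zeta$ and bounded in terms of $\Theta$, and $\bM$ has the structure required in Lemma \ref{lem:gram}.

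Given $\zeta\in C([0,\tau];\R^N)$, let $\bR$ be the resolvent of $\bM(t,\zeta_t)$, and put $\Gamma=\int_0^\tau\bR_t^{-1}\iota\iota^*\bR_t^{-*}\dd t$. Since $\tau\ge1$, Lemma \ref{lem:gram} gives $\Gamma\gtrsim I$. Define
\[
\upsilon_t=\iota^*\bR_t^{-*}\Gamma^{-1}\Big(\bR_\tau^{-1}(y-\xi_\tau)-\int_0^\tau\bR_r^{-1}e(r,\zeta_r)\dd r\Big).
\]
Then $\|\upsilon\|_\infty\lesssim\la y-\xi_\tau\ra$. The solution of
\[
\dot\zeta'_t=\bM(t,\zeta_t)\zeta'_t+e(t,\zeta_t)+\iota\upsilon_t,\qquad\zeta'_0=0,
\]
satisfies $\zeta'_\tau=y-\xi_\tau$. The map $\zeta\mapsto\zeta'$ is continuous, and its range consists of uniformly Lipschitz paths starting at $0$. By Schauder's theorem it has a fixed point $\zeta$, and $z=\xi+\zeta$ is the required path.
\end{proof}

\end{document}
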